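\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\begin{frontmatter}
\title{{\bf The minimal number of stages of explicit exponential Runge--Kutta methods for parabolic problems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For semilinear parabolic problems, Luan and Ostermann constructed an explicit exponential Runge--Kutta method of order~5 with 8 stages and showed that their order conditions cannot be solved with 6. For order~6, the known methods have at least 15 stages. We determine the minimal number of stages for every order $p\ge2$. For constant step sizes it is $(p-1)(p-2)/2+2$. Thus no fifth-order method has 7 stages, and order~6 requires exactly 12. For $p\ge3$, exactly one more stage is needed to retain order~$p$ for arbitrary step size sequences in Banach spaces. A local error of size $\cO(h^{p+1})$ requires exactly $p(p-1)/2+1$ stages. The lower bounds refer to the actual error, need no simplifying assumptions, and hold already for linear problems. Methods that attain them are given in closed form.
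\end{abstract}
\end{frontmatter}

%% SECTION 1 ------------------------------------------------------------
\section{Introduction}\label{sc1}
This paper determines how many stages an explicit exponential Runge--Kutta method needs in order to integrate stiff semilinear problems
\begin{equation}\label{eq:ivp}
u'(t)=Au(t)+g(t,u(t)),\qquad u(t_0)=u_0,\qquad t_0\le t\le T,
\end{equation}
with a prescribed order $p$. The operator $A$ generates an analytic semigroup, as it does for parabolic partial differential equations, and $g$ is smooth near the solution. Each stage costs one evaluation of $g$.

Exponential integrators are surveyed in \cite{HO10}. Hochbruck and Ostermann \cite{HO05} derived stiff order conditions up to order~4 and found that five stages are needed to solve them. Luan and Ostermann \cite[Theorem~5.1]{LO14} showed by a case analysis that the conditions for order~5 have no solution with six stages. They constructed the eight-stage method $\mathtt{expRK5s8}$ and left the case of seven stages undecided. Conditions for arbitrary order are given in \cite{LO13}. Luan \cite{L21} obtained methods of orders 4 and~5 with 6 and 10 partly parallel stages, and Luan and Alhsmy \cite{LA24} obtained methods of order~6 with 15 and 16 stages. The latter also report, without details, that 14 stages do not suffice for the form of the conditions they use. For general $p$, iterated polynomial interpolation gives methods with $p(p-1)/2+1$ stages, see Quan, Wang, Zheng and Zhou \cite{QWZZ24}. To our knowledge, no better bounds are available; see also the recent paper \cite{QZZ26}. The negative results just mentioned treat individual small orders, and they concern conditions that were shown to be sufficient for convergence.

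We settle the question for all $p$, in terms of the error itself. The answer depends on what is asked of the method and is shown in Table~\ref{tb1}. In particular, $\mathtt{expRK5s8}$ has the least possible number of stages, order~6 can be reached with 12 stages, and the minimal number grows quadratically with $p$. Methods attaining the last row, and the first row for $p\le5$, were known from the papers above.

\begin{table}[ht]
\centering
\caption{Minimal number of stages for order $p$. The three notions of order are defined in Section~\ref{sc3}.}\label{tb1}
\vspace{2mm}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|cccccc|c|}
\hline
Order $p$ & 2&3&4&5&6&7& $p\ge3$\\
\hline
constant step sizes &2&3&5&8&12&17& $(p-1)(p-2)/2+2$\\
variable step sizes &2&4&6&9&13&18& $(p-1)(p-2)/2+3$\\
local order &2&4&7&11&16&22& $p(p-1)/2+1$\\
\hline
\end{tabular}
\end{table}

The lower bounds come from a dimension count for spaces spanned by stage defects. Arguments of this kind have been used for classical Runge--Kutta methods with dense output \cite{OZ91} and with high weak stage order \cite{BKRSS25}. The quadratic growth is due to an additional feature of exponential methods, the linear independence of the functions $\ee^{cz}$ over the rational functions. Our construction shortens the last sweep of the iterated interpolation in \cite{QWZZ24}, whose block structure also appears in \cite{L21,LA24}. It relies on an idea from \cite{HO05,LO14}: thanks to parabolic smoothing, the conditions of highest order may be imposed in a weakened form.

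The outline is as follows. Sections~\ref{sc2} and~\ref{sc3} fix the class of methods and the assumptions. In Section~\ref{sc4} we prove that certain stiff order conditions are necessary, and in Section~\ref{sc5} we deduce the lower bounds from them. Section~\ref{sc6} contains the construction and its convergence analysis, and Section~\ref{sc7} gives two examples. The main result is Theorem~\ref{th:main}, which combines Theorems~\ref{th:nec}, \ref{th:barrier} and~\ref{th:conv}.

The letters $C$ and $\delta$ stand for positive constants that are independent of the step sizes and may change from line to line.

%% SECTION 2 ------------------------------------------------------------
\section{Exponential Runge--Kutta methods in general form}\label{sc2}
An explicit exponential Runge--Kutta method with $s$ stages and step sizes $h_n=t_{n+1}-t_n$ reads
\begin{subequations}\label{eq:rk}
\begin{align}
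U_{ni}&=\ee^{c_ih_nA}u_n+h_n\sum_{j=1}^{i-1}a_{ij}(h_nA)\,g(t_n+c_jh_n,U_{nj}),\quad 1\le i\le s,\\
u_{n+1}&=\ee^{h_nA}u_n+h_n\sum_{i=1}^{s}b_i(h_nA)\,g(t_n+c_ih_n,U_{ni}).
\end{align}
\end{subequations}
The nodes $c_i\ge0$ are arbitrary; they may vanish or coincide. (Nodes larger than~1 require $g$ to be defined beyond $T$, which is the case in our counterexamples.) The coefficients are usually linear combinations of scaled versions of
\[
\varphi_0(z)=\ee^z,\qquad \varphi_k(z)=\int_0^1\ee^{(1-\tau)z}\frac{\tau^{k-1}}{(k-1)!}\dd\tau,\quad k\ge1.
\]
We allow $a_{ij}$ and $b_i$ to be any elements of the algebra $\cM$ of entire functions
\[
\rho(z)=\int\ee^{\sigma z}\dd\mu(\sigma),
\]
where $\mu$ is a finite signed measure with compact support in $[0,\infty)$. This algebra contains the constants and all $\varphi_k(\theta z)$ with $\theta\ge0$. The function $\rho$ determines $\mu$, and we set $\rho(hA)x=\int\ee^{\sigma hA}x\dd\mu(\sigma)$.

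The methods considered in \cite{LO14} are those which in addition satisfy
\begin{equation}\label{eq:rowsum}
\sum_{j=1}^{i-1}a_{ij}(z)=c_i\varphi_1(c_iz),\qquad \sum_{i=1}^sb_i(z)=\varphi_1(z).
\end{equation}
Our lower bounds do not assume \eqref{eq:rowsum}, while the methods we construct satisfy it. Under \eqref{eq:rowsum}, adding the equation $t'=1$ does not change the numerical solution. All our results therefore also hold for the methods and the autonomous problems of \cite{LO14}.

%% SECTION 3 ------------------------------------------------------------
\section{Analytical framework}\label{sc3}
We work in the setting of \cite{LO14}. Let $X$ be a Banach space and let $p\ge2$ be an integer.

\medskip
{\em Assumption 1. The operator $A$ generates an analytic semigroup $\ee^{tA}$ on $X$.}

\medskip
{\em Assumption 2. Problem \eqref{eq:ivp} has a solution $u\in C^p([t_0,T];X)$. In a strip around this solution, $g$ has bounded continuous Fr\'echet derivatives up to order~$p$.}

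\medskip
In all our counterexamples, $u$ is a polynomial in $t$, and $g$ is the sum of a bounded linear map of $u$ and a polynomial in $t$. Demanding more smoothness in Assumption~2 would thus change none of the results.

Consider a grid $t_0<t_1<\dots<t_N=T$ with $h=\max_nh_n$. Let $e_n=u_n-u(t_n)$ be the global error, and let $\tilde e_{n+1}$ be the local error, that is, the error after one step started from $u(t_n)$. We say that a method has
\begin{itemize}
\item \emph{order $p$ for constant step sizes} if $\max_n\|e_n\|\le Ch^p$ on all uniform grids,
\item \emph{order $p$ for variable step sizes} if $\max_n\|e_n\|\le Ch^p$ on all grids,
\item \emph{local order $p$} if $\|\tilde e_{n+1}\|\le Ch_n^{p+1}$ on all grids.
\end{itemize}
In each case the bound is required for every problem satisfying Assumptions~1--2 and for all sufficiently small $h$. The constant and the threshold for $h$ may depend on the problem.

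Assumption~1 gives $\|A^l\ee^{tA}\|\le Ct^{-l}$ for $l=0,1,2$ on bounded intervals of positive $t$, see \cite{Pazy83}. For $\rho\in\cM$, the operators
\begin{equation}\label{eq:bounded}
\rho(hA)\qquad\text{and}\qquad h\,\partial_h\rho(hA)=\int_{\sigma>0}\sigma hA\,\ee^{\sigma hA}\dd\mu(\sigma)
\end{equation}
are therefore bounded uniformly in $0<h\le T-t_0$. We use parabolic smoothing in the following form.

\begin{lemma}\label{lm:smooth}
Let $\rho\in\cM$ with $\rho(0)=0$, and write $\rho(z)=\rho'(0)(\ee^z-1)+\tilde\rho(z)$. Under Assumption~1,
\[
\|\ee^{tA}(\ee^{hA}-I)\|\le\frac{Ch}{t+h},\qquad \|\ee^{tA}\tilde\rho(hA)\|\le\frac{Ch^2}{(t+h)^2}
\]
for $0\le t\le T-t_0$ and $0<h\le T-t_0$.
\end{lemma}
\begin{proof}
For $t\le h$ it suffices that both operators are bounded. Let $t>h$. The first operator equals $\int_t^{t+h}A\ee^{\tau A}\dd\tau$, which is $\cO(h/t)$. Since $\tilde\rho(0)=\tilde\rho\,'(0)=0$, the measure $\mu$ of $\tilde\rho$ annihilates $1$ and $\sigma$. Hence
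\[
\ee^{tA}\tilde\rho(hA)=\int\big(\ee^{(t+\sigma h)A}-\ee^{tA}-\sigma hA\ee^{tA}\big)\dd\mu(\sigma),
\]
and this is $\cO(h^2/t^2)$ by Taylor's formula.
\end{proof}

%% SECTION 4 ------------------------------------------------------------
\section{Necessary stiff order conditions for methods of order $p$}\label{sc4}
In this section we single out the stiff order conditions that arise from linear problems, and we show that a method which violates one of them loses accuracy.

\subsection{Chain conditions}
Let $a(z)$ be the strictly lower triangular $s\times s$ matrix with entries $a_{ij}(z)$, let $b(z)$ be the row of weights, and let $c$ be the column of nodes. Functions of $c$ are taken componentwise, with $0^0=1$. For $k\ge1$ we define the defects
\[
\psi_k(z)=b(z)\frac{c^{k-1}}{(k-1)!}-\varphi_k(z),\qquad
\Psi_k(z)=a(z)\frac{c^{k-1}}{(k-1)!}-c^k\varphi_k(cz).
\]
The \emph{chain functions} are the scalar entire functions $\Phi_{0,k}(z_0)=\psi_k(z_0)$ and
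\[
\Phi_{m,k}(z_0,\dots,z_m)=b(z_0)\,a(z_1)\cdots a(z_{m-1})\,\Psi_k(z_m),\qquad m\ge1.
\]
We call $m+k$ the order of $\Phi_{m,k}$. For $k\ge2$ and $m+k\le5$, these functions are obtained from conditions 1--6 and 8--11 of \cite[Table~1]{LO14} by inserting a diagonal matrix and a shift matrix, as in \cite[Lemmas~5.1 and~5.2]{LO14}.

We say that a method satisfies \emph{condition $\mathrm C(p,r)$} if all chain functions of order less than $p$ vanish identically and
\begin{equation}\label{eq:Cpr}
\partial_{z_0}^{\,l}\Phi_{m,k}(0,z_1,\dots,z_m)\equiv0\qquad\text{for } m+k=p,\quad 0\le l<r.
\end{equation}
The case $r=1$ is the weakened form used in \cite{HO05,LO14}. By analyticity, it is enough to verify these identities for negative values of the free variables.

\subsection{A linear test problem}
Let $H=L^2(0,\pi)$, and let $\Delta$ be the Dirichlet Laplacian on $H$, with eigenfunctions $\chi_\nu(\xi)=\sin\nu\xi$ and eigenvalues $-\nu^2$. Let $\cR=\{j^4: j\ge2\}$. We fix the continuous function
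\[
w=\sum_{\nu}w_\nu\chi_\nu=\sum_{R\in\cR}R^{-1/2}\chi_{2^R},
\]
whose coefficients are absolutely summable.

The test problem is posed on $[0,1]$. Its data are integers $m\ge0$ and $k\ge1$, numbers $d_1,\dots,d_m>0$, an invertible generator $A_0$ of an analytic semigroup on a Banach space $X_0$, and a bounded operator $B:H\to X_0$. Put $A_l=d_l\Delta$ for $1\le l\le m$, and $f(t)=t^{k-1}w/(k-1)!$. For $m=0$ the problem is
\[
y_0'=A_0y_0+Bf(t),\qquad\text{with solution } y_0=-\sum_{j=0}^{k-1}A_0^{-j-1}Bf^{(j)}.
\]
For $m\ge1$ we take $X=X_0\times H^m$ and $A=\operatorname{diag}(A_0,\dots,A_m)$, and consider
\begin{equation}\label{eq:test}
\begin{aligned}
y_0'&=A_0y_0+B\big(y_1-\eta_1(t)\big),\\
y_l'&=A_ly_l+y_{l+1}-\eta_{l+1}(t),\qquad 1\le l<m,\\
y_m'&=A_my_m+f(t),
\end{aligned}
\end{equation}
where $\eta_0=\dots=\eta_{m-1}=0$ and $\eta_m=-\sum_{j=0}^{k-1}A_m^{-j-1}f^{(j)}$. The solution is $y_l=\eta_l$. In both cases the initial value is taken from the stated solution, and Assumptions~1--2 hold.

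For fixed $z_1,\dots,z_m\le0$, the function $\Phi_{m,k}(\cdot,z_1,\dots,z_m)$ belongs to $\cM$. The operators $\Phi_{m,k}(hA_0,z_1,\dots,z_m)$ are bounded uniformly in these arguments and in $0<h\le1$.

\begin{lemma}\label{lm:test}
Suppose that all chain functions of order less than $m+k$ vanish identically. Then, on any grid, the components $1,\dots,m$ of the global error for the test problem are zero. The remaining component, again denoted by $e_n$, satisfies
\begin{equation}\label{eq:exact}
e_{n+1}=\ee^{h_nA_0}e_n+h_n^{m+k}\,\Theta(h_n),
\end{equation}
where
\[
\Theta(h)=\sum_\nu w_\nu\,\Phi_{m,k}(hA_0,-hd_1\nu^2,\dots,-hd_m\nu^2)\,B\chi_\nu .
\]
\end{lemma}
\begin{proof}
Write $h$ for $h_n$. We insert the finite Taylor expansion of $f$ at $t_n$ into \eqref{eq:rk} and into the variation-of-constants formula. For $m=0$ this gives the local error $\sum_{j=1}^kh^j\psi_j(hA_0)Bf^{(j-1)}(t_n)$. Only the term $j=k$ survives, and $f^{(k-1)}=w$.

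Let $m\ge1$, and assume inductively that the components $1,\dots,m$ of the error vanish at $t_n$. Let $E^{(l)}\in H^s$ collect the $l$th components of the stage errors $U_{ni}-u(t_n+c_ih)$. Then
\[
E^{(m)}=\sum_{j=1}^kh^j\,\Psi_j(hA_m)f^{(j-1)}(t_n),\qquad E^{(l)}=h\,a(hA_l)E^{(l+1)},\quad 1\le l<m.
\]
The operators $A_1,\dots,A_m$ are diagonal in the basis $(\chi_\nu)$. For $1\le l\le m$, the $l$th component of the error at $t_{n+1}$ is
\[
\sum_{j=1}^kh^{m-l+j}\,\Phi_{m-l,j}(hA_l,\dots,hA_m)f^{(j-1)}(t_n).
\]
It vanishes because $m-l+j<m+k$. The remaining component equals
\[
\ee^{hA_0}e_n+h\sum_{i=1}^sb_i(hA_0)BE_i^{(1)}.
\]
We insert the expression for $E^{(1)}$ and expand $w$ in its sine series. The term with index $j$ contains the factor $h^{m+j}\Phi_{m,j}$, so again only $j=k$ survives. This yields \eqref{eq:exact}.
\end{proof}

\subsection{Necessity of the chain conditions}
\begin{theorem}\label{th:nec}
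Consider a method \eqref{eq:rk}, and let $p\ge2$.
\begin{itemize}
\item[\rm(a)] If it has order $p$ for constant step sizes, then it satisfies $\mathrm C(p,1)$. More precisely, if $\mathrm C(p,1)$ fails, there is a linear reaction-diffusion system on $(0,\pi)$, with positive diffusion constants, continuous coefficients and homogeneous Dirichlet boundary conditions, which satisfies Assumptions~1--2 in $L^2$ and for which
\begin{equation}\label{eq:loss}
\|e_N\|\ge h^{p-1}/|\log h|
\end{equation}
on a sequence of uniform grids with $h\to0$.
\item[\rm(b)] If it has order $p$ for variable step sizes, then it satisfies $\mathrm C(p,2)$.
\item[\rm(c)] If it has local order $p$, then it satisfies $\mathrm C(p,r)$ for all $r$.
\end{itemize}
\end{theorem}
\begin{proof}
Throughout the proof, $h=4^{-R}$ with $R\in\cR$. Once numbers $z_1,\dots,z_m<0$ have been chosen, we put $d_l=-z_l$, so that $hA_l\chi_{2^R}=z_l\chi_{2^R}$.

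\emph{Step 1: the first nonvanishing chain function.} Let $\Phi_{m,k}$ have least order among the chain functions that do not vanish identically. Choose $z_0,\dots,z_m<0$ with $\Phi_{m,k}(z_0,\dots,z_m)\ne0$. Take $X_0=H$, $A_0=-z_0\Delta$, $B=I$ and the constant step size $h$. By \eqref{eq:exact}, the coefficient of $\chi_{2^R}$ in $e_n$ is
\[
h^{m+k}R^{-1/2}\,\Phi_{m,k}(z_0,\dots,z_m)\sum_{j=0}^{n-1}\ee^{jz_0}.
\]
Hence $\|e_n\|\ge\delta h^{m+k}|\log h|^{-1/2}$ for $1\le n\le N$. Since $e_1$ is a local error, local order $p$ forces $m+k>p$, which proves (c). If $m+k<p$, we obtain \eqref{eq:loss}. For (a) and (b) we may therefore assume that all chain functions of order less than $p$ vanish. Lemma~\ref{lm:test} then applies whenever $m+k=p$.

\emph{Step 2: constant step sizes.} Suppose that $\Phi_{m,k}(0,z_1,\dots,z_m)\ne0$ for some $m+k=p$ and $z_1,\dots,z_m<0$. Take $X_0=H$ and $A_0=\Delta$, let $B$ be multiplication by a function $V\in C[0,\pi]$, and use $N=1/h$ equal steps. By \eqref{eq:exact}, the map $V\mapsto e_N$ is linear and bounded. To estimate its norm from below, choose $V(\xi)=2\cos\big((2^R-1)\xi\big)$. Then $V\chi_1=\chi_{2^R}-\chi_{2^R-2}$. Since $w_{2^R-2}=0$, we get
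\[
(e_N,\chi_1)_H=\frac\pi2\,h^pR^{-1/2}\,\Phi_{m,k}(-h,z_1,\dots,z_m)\sum_{j=0}^{N-1}\ee^{-jh}.
\]
The last sum is at least $1/(\ee h)$. For large $R$, the norm of $V\mapsto e_N$ is thus at least $\delta h^{p-1}|\log h|^{-1/2}$. By the uniform boundedness principle, there is a single $V$ for which $h^{1-p}|\log h|\,\|e_N\|$ is unbounded as $R\to\infty$. This gives \eqref{eq:loss} and completes the proof of (a).

\emph{Step 3: variable step sizes.} By (a) we may assume $\mathrm C(p,1)$. If $\mathrm C(p,2)$ fails, there are $m+k=p$ and $z_1,\dots,z_m<0$ such that $\rho=\Phi_{m,k}(\cdot,z_1,\dots,z_m)$ satisfies $\rho(0)=0$ and $\rho'(0)\ne0$. Take $X_0=C_0(\RR)$ with the maximum norm, and $A_0=\partial_{\xi\xi}-1$. We use the step size $h$ on the intervals
\[
\big[1-2^{-(2j-1)},\,1-2^{-2j}\big],\qquad 1\le j\le R,
\]
whose endpoints are multiples of $h$, and the step size $h^2$ on the rest of $[0,1]$.

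The map $B\mapsto e_N$ is linear and bounded. To estimate its norm from below, let $x\in X_0$ with $\|x\|\le1$, and choose $By=\frac2\pi(y,\chi_{2^R})_H\,x$. Then $\|B\|\le1$ and
\[
\Theta(h)=R^{-1/2}\rho(hA_0)x,\qquad \|\Theta(h^2)\|\le CR^{-1/2}.
\]
There are at most $h^{-2}$ short steps. Together they contribute at most $CR^{-1/2}h^{2p-2}\le CR^{-1/2}h^p$ to $e_N$. In the long steps we split $\rho$ as in Lemma~\ref{lm:smooth}. The terms with $\tilde\rho$ contribute at most $CR^{-1/2}h^p\sum_{j\ge1}j^{-2}$, and the other terms telescope on each interval. Consequently,
\begin{equation}\label{eq:SR}
R^{1/2}h^{-p}e_N=-\rho'(0)S_Rx+\cO(1),\qquad S_R=\sum_{j=1}^{2R}(-1)^j\ee^{2^{-j}A_0},
\end{equation}
uniformly in $R$ and $x$.

The operator $\ee^{tA_0}$ is the convolution with $K_t(\xi)=\ee^{-t}(4\pi t)^{-1/2}\ee^{-\xi^2/(4t)}$. Hence $\|S_R\|$ is the $L^1$ norm of $\sum_j(-1)^jK_{2^{-j}}$. For real $\omega$ we have
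\[
\int_{\RR}K_t(\xi)\,|\xi|^{2\ii\omega}\dd\xi=\pi^{-1/2}\,\Gamma(\tfrac12+\ii\omega)\,(4t)^{\ii\omega}\,\ee^{-t}.
\]
With $\omega=\pi/\log2$ we get $(2^{-j})^{\ii\omega}=(-1)^j$, and therefore
\[
\|S_R\|\ge\pi^{-1/2}\,|\Gamma(\tfrac12+\ii\omega)|\sum_{j=1}^{2R}\ee^{-2^{-j}}\ge\delta R.
\]
By \eqref{eq:SR}, the norm of $B\mapsto h^{-p}e_N$ tends to infinity with $R$. The uniform boundedness principle yields a single $B$ for which $h^{-p}\|e_N\|$ is unbounded. This proves (b).
\end{proof}

%% SECTION 5 ------------------------------------------------------------
\section{An order barrier for methods of order $p$}\label{sc5}
We now count the stages that $\mathrm C(p,r)$ requires. For a real polynomial $q$, let
\[
(\cI_zq)(\theta)=\int_0^\theta\ee^{(\theta-\tau)z}q(\tau)\dd\tau .
\]
For $q(\tau)=\tau^{k-1}/(k-1)!$ this equals $\theta^k\varphi_k(\theta z)$. We define subspaces of $\RR^s$ by $\cV_0=\{0\}$ and
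\[
\cV_k=\cV_{k-1}+\operatorname{span}\{\Psi_k(z),\ a(z)v\ :\ z<0,\ v\in\cV_{k-1}\},\qquad k\ge1.
\]
Thus $\cV_k$ is spanned by the vectors $a(z_1)\cdots a(z_{m-1})\Psi_j(z_m)$ with negative arguments and $m+j\le k+1$. By construction, for $z<0$,
\begin{equation}\label{eq:Vk}
a(z)\cV_{k-1}\subset\cV_k,\qquad a(z)q(c)-(\cI_zq)(c)\in\cV_k\quad\text{if }\deg q<k.
\end{equation}

Let $\pi_i$ be the projection of $\RR^s$ onto the first $i$ coordinates, with $\pi_0=0$. For $k\ge1$, let $n_k$ be the smallest $i\in\{0,\dots,s\}$ with the property
\begin{equation}\label{eq:nk}
\deg q<k\ \text{ and }\ \pi_iq(c)\in\pi_i\cV_{k-1}\quad\Longrightarrow\quad q=0,
\end{equation}
and put $n_k=\infty$ if there is none. In words, $n_k$ stages are needed before polynomials of degree less than $k$ can be told apart from stage errors of order less than $k$. Clearly $n_k\ge1$.

The first lemma is the key step. It says that on these $n_k$ stages, no polynomial that vanishes at $0$ can be told apart from the stage errors of the next order.

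\begin{lemma}\label{lm:key}
Let $n_k<\infty$. There is a linear map $\Lambda_k$ from the polynomials $q$ with $q(0)=0$ to $\RR^s$ such that
\[
\Lambda_kq-q(c)\in\cV_k\qquad\text{and}\qquad\pi_{n_k}\Lambda_kq=0 .
\]
\end{lemma}
\begin{proof}
Write $n=n_k$. Since \eqref{eq:nk} fails for $i=n-1$, there are a polynomial $q_*\ne0$ of degree less than $k$ and a vector $v\in\cV_{k-1}$ with $\pi_{n-1}(q_*(c)-v)=0$. The matrix $a(z)$ is strictly lower triangular, so $\pi_na(z)(q_*(c)-v)=0$. With \eqref{eq:Vk} this gives
\begin{equation}\label{eq:inV}
\pi_n(\cI_zq_*)(c)\in\pi_n\cV_k\qquad\text{for all }z<0.
\end{equation}
Let $\lambda\in\RR^n$ be orthogonal to $\pi_n\cV_k$. By \eqref{eq:inV}, the entire function $z\mapsto\sum_{i\le n}\lambda_i(\cI_zq_*)(c_i)$ vanishes identically. Integration by parts shows that, for $z\neq0$,
\[
(\cI_zq_*)(\theta)=\ee^{\theta z}Q(0,z)-Q(\theta,z),\qquad Q(\theta,z)=\sum_{j\ge0}q_*^{(j)}(\theta)\,z^{-j-1}.
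\]
As $q_*\ne0$, the rational function $Q(0,\cdot)$ is not zero. Hence $\sum_{i\le n}\lambda_i\ee^{c_iz}$ is a rational function of $z$. It cannot grow exponentially as $z\to+\infty$, and so
\[
\sum_{i\le n,\ c_i=\theta}\lambda_i=0\qquad\text{for every }\theta>0.
\]
It follows that $\sum_{i\le n}\lambda_iq(c_i)=0$ whenever $q(0)=0$. Since $\lambda$ was arbitrary, $\pi_nq(c)\in\pi_n\cV_k$ for all such $q$. For each $j\ge1$ choose $v_j\in\cV_k$ with $\pi_nc^j=\pi_nv_j$, set $\Lambda_k\tau^j=c^j-v_j$, and extend linearly.
\end{proof}

Let $W_k=\operatorname{span}\{\tau,\tau^2,\dots,\tau^k\}$.

\begin{lemma}\label{lm:growth}
If $n_k$ and $n_{k+1}$ are finite, then $n_{k+1}\ge n_k+k$.
\end{lemma}
\begin{proof}
Let $q\in W_k$ with $\pi_{n_{k+1}}\Lambda_kq=0$. Then $\pi_{n_{k+1}}q(c)\in\pi_{n_{k+1}}\cV_k$, and the definition of $n_{k+1}$ gives $q=0$. Thus $\pi_{n_{k+1}}\Lambda_k$ is injective on the $k$-dimensional space $W_k$. Its values are supported on the indices $i$ with $n_k<i\le n_{k+1}$, so there are at least $k$ such indices.
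\end{proof}

These two lemmas lead to the barrier.

\begin{theorem}\label{th:barrier}
Let $p\ge2$ and $1\le r\le p-1$. A method \eqref{eq:rk} that satisfies $\mathrm C(p,r)$ has
\[
s\ge\frac{(p-1)(p-2)}2+1+r
\]
stages.
\end{theorem}
\begin{proof}
The chain functions of order less than $p$ vanish. For all $z$ this means
\begin{equation}\label{eq:strong}
b(z)\cV_{p-2}=0,\qquad b(z)q(c)=(\cI_zq)(1)\quad\text{if }\deg q\le p-2.
\end{equation}
Using also \eqref{eq:Cpr}, we get for $0\le l<r$
\begin{equation}\label{eq:weak}
b^{(l)}(0)\cV_{p-1}=0,\qquad b^{(l)}(0)q(c)=\int_0^1(1-\tau)^lq(\tau)\dd\tau\quad\text{if }\deg q\le p-1.
\end{equation}

Let $1\le k\le p-1$, $\deg q<k$ and $q(c)\in\cV_{k-1}$. By \eqref{eq:strong}, $(\cI_zq)(1)=0$ for all $z$. All moments of $q$ on $[0,1]$ then vanish, and $q=0$. Thus $n_k\le s$ for $k\le p-1$, and Lemma~\ref{lm:growth} gives
\[
n_{p-1}\ge1+\sum_{k=1}^{p-2}k=\frac{(p-1)(p-2)}2+1.
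\]

Now let $q\in W_r$ with $\Lambda_{p-1}q=0$, so that $q(c)\in\cV_{p-1}$. By \eqref{eq:weak}, $q$ is orthogonal on $[0,1]$ to all polynomials of degree less than $r$. One of these is $q(\tau)/\tau$. Hence $\int_0^1q(\tau)^2\tau^{-1}\dd\tau=0$ and $q=0$. So $\Lambda_{p-1}$ maps $W_r$ injectively into the kernel of $\pi_{n_{p-1}}$, which shows $s-n_{p-1}\ge r$.
\end{proof}

The proof also covers the form of the order conditions used in \cite{L21,LA24}, where only $\psi_p\equiv0$ is weakened. In that case \eqref{eq:weak} holds for all $l$, provided that $\deg q\le p-2$. For $p\ge3$ we can then take $r=p-2$ in the last step and obtain $s\ge p(p-1)/2$. The stage numbers 6, 10 and 15 of those papers are therefore minimal within that class.

%% SECTION 6 ------------------------------------------------------------
\section{Construction of methods of order $p$}\label{sc6}
For each $p\ge2$ and $1\le r\le p-1$, we construct a method $\mathrm M(p,r)$ with exactly the number of stages in Theorem~\ref{th:barrier}. Its error is estimated directly, without recourse to order conditions. In Sections~\ref{sc6.1} and~\ref{sc6.2} we consider a single step and write $h$ for $h_n$.

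\subsection{The methods}\label{sc6.1}
Choose distinct points $\theta_0=0,\theta_1,\dots,\theta_{p-1}$ in $[0,1]$. Let $\ell_0,\dots,\ell_{p-1}$ be their Lagrange polynomials, and put $\beta_j=\int_0^1\ell_j(\tau)\dd\tau$. We require that all $\beta_j\ne0$ and that the quadrature rule $(\theta_j,\beta_j)$ be exact up to degree $p+r-2$. The $p$ Lobatto points always qualify, since their weights are positive and their rule is exact up to degree $2p-3$.

We call an index $i$ \emph{old} if $1\le i<p-r$, and an index $j$ \emph{new} if $p-r\le j\le p-1$. For old $i$ and new $j$, put
\begin{equation}\label{eq:kappa}
\kappa_{ji}=-\frac{\beta_i}{\beta_j}\prod_{l\text{ new},\ l\ne j}\frac{\theta_i-\theta_l}{\theta_j-\theta_l},\qquad
L_i=\ell_i+\sum_{j\text{ new}}\kappa_{ji}\ell_j .
\end{equation}
If $\deg q<r$, the quadrature rule is exact for $qL_i$, and $q$ equals its interpolant at the $r$ new points. Therefore
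\begin{equation}\label{eq:orth}
\int_0^1q(\tau)L_i(\tau)\dd\tau=\beta_iq(\theta_i)+\sum_{j\text{ new}}\kappa_{ji}\beta_jq(\theta_j)=0,\qquad\deg q<r.
\end{equation}

For a polynomial $P(\tau)=\sum_lx_l\tau^l/l!$ with coefficients in $X$, let
\begin{align*}
S[P](\theta)&=\ee^{\theta hA}u_n+h\int_0^\theta\ee^{(\theta-\tau)hA}P(\tau)\dd\tau\\
&=\ee^{\theta hA}u_n+h\sum_l\theta^{l+1}\varphi_{l+1}(\theta hA)x_l .
\end{align*}
One step of $\mathrm M(p,r)$ has three parts.
\begin{enumerate}
\item Put $P_0=g(t_n,u_n)$ and $Y_1=S[P_0]$. For $k=1,\dots,p-2$, let $P_k$ be the polynomial of degree at most $k$ with
\[
P_k(\theta_j)=g\big(t_n+\theta_jh,Y_k(\theta_j)\big),\qquad0\le j\le k,
\]
and put $Y_{k+1}=S[P_k]$.
\item Put $Z_0=u_n$, and $Z_i=Y_{p-2}(\theta_i)$ for old $i$. For new $j$, put
\begin{equation}\label{eq:corr}
Z_j=Y_{p-1}(\theta_j)+\sum_{i\text{ old}}\kappa_{ji}\big(Y_{p-2}(\theta_i)-Y_{p-1}(\theta_i)\big).
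\end{equation}
\item Put $P=\sum_{j=0}^{p-1}\ell_j\,g(t_n+\theta_jh,Z_j)$ and $u_{n+1}=S[P](1)$.
\end{enumerate}
For $r=p-1$ there are no old indices, and this is the iterated interpolation of \cite{QWZZ24}. For smaller $r$, the old stages are reused although they are one order less accurate than needed. The correction in \eqref{eq:corr} gives the new stages an error that compensates for them.

Since $Y_k(0)=u_n$, the polynomial $P_k$ with $k\ge1$ costs $k$ evaluations of $g$. In part~3, only the $r$ new values have to be computed. The number of stages is thus
\begin{equation}\label{eq:count}
s=1+\sum_{k=1}^{p-2}k+r=\frac{(p-1)(p-2)}2+1+r .
\end{equation}
The terms $\ee^{\theta_ihA}u_n$ cancel in the differences in \eqref{eq:corr}. Hence $\mathrm M(p,r)$ has the form \eqref{eq:rk}, and its coefficients are linear combinations of the functions $\varphi_l(\theta_jz)$ and $\varphi_l(z)$. If $g$ is constant, all interpolants equal this constant and the differences in \eqref{eq:corr} vanish. This gives \eqref{eq:rowsum}.

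\subsection{Local error}\label{sc6.2}
Let $f(t)=g(t,u(t))$ and $J(t)=\partial_ug(t,u(t))$. By Assumption~2, $f$ is of class $C^p$ and $J$ is Lipschitz continuous. Let $\cE$ be the linear span of the functions
\[
v(t,h)=\rho_1(hA)J(t)\rho_2(hA)\cdots J(t)\rho_l(hA)f^{(k)}(t)
\]
with $l\ge1$, $\rho_1,\dots,\rho_l\in\cM$ and $k\le p-1$. Since the operators \eqref{eq:bounded} are bounded, every $v\in\cE$ has the following property:
\begin{equation}\label{eq:reg}
\text{$v$ and $h\,\partial_hv$ are bounded and Lipschitz in $t$, uniformly in $h$.}
\end{equation}

\begin{lemma}\label{lm:local}
Under Assumptions~1--2, there are $v_i\in\cE$ such that the local error of $\mathrm M(p,r)$ satisfies, uniformly in $t_n$,
\[
\tilde e_{n+1}=h^p\sum_{i\text{ \rm old}}\rho_i(hA)\,v_i(t_n,h)+\cO(h^{p+1}),\qquad
\rho_i(z)=\int_0^1\ee^{(1-\tau)z}L_i(\tau)\dd\tau .
\]
Moreover, $\rho_i^{(l)}(0)=0$ for $0\le l<r$.
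\end{lemma}
\begin{proof}
The last claim follows from \eqref{eq:orth}. Let $u_n=u(t_n)$. For any polynomial $P$, the variation-of-constants formula gives
\begin{equation}\label{eq:voc}
S[P](\theta)-u(t_n+\theta h)=h\int_0^\theta\ee^{(\theta-\tau)hA}\big(P(\tau)-f(t_n+\tau h)\big)\dd\tau .
\end{equation}
For $E=\cO(h)$, Taylor's formula gives
\begin{equation}\label{eq:lin}
g\big(t_n+\theta h,u(t_n+\theta h)+E\big)-f(t_n+\theta h)=J(t_n)E+\cO(h\|E\|).
\end{equation}
We claim that for $1\le k\le p-1$ and all $j$ there is $v_{kj}\in\cE$ with
\begin{equation}\label{eq:stage}
Y_k(\theta_j)-u(t_n+\theta_jh)=h^{k+1}v_{kj}(t_n,h)+\cO(h^{k+2}).
\end{equation}
For $k=1$ this follows from \eqref{eq:voc} and $P_0-f(t_n+\tau h)=-\tau hf'(t_n)+\cO(h^2)$. Assume \eqref{eq:stage} for some $k\le p-2$, and let $\ell_{kj}$ be the Lagrange polynomials of $\theta_0,\dots,\theta_k$. From \eqref{eq:lin} and the interpolation error of $f$ we obtain
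\begin{multline*}
P_k(\tau)-f(t_n+\tau h)\\
=h^{k+1}\bigg(\sum_{j=1}^k\ell_{kj}(\tau)J(t_n)v_{kj}(t_n,h)-\frac{f^{(k+1)}(t_n)}{(k+1)!}\prod_{j=0}^k(\tau-\theta_j)\bigg)+\cO(h^{k+2}).
\end{multline*}
Inserting this into \eqref{eq:voc} proves \eqref{eq:stage} for $k+1$.

Now let $E_j=Z_j-u(t_n+\theta_jh)$, so that $E_0=0$. By \eqref{eq:stage}, the error of $Y_{p-1}(\theta_j)$ is $\cO(h^p)$. For old $i$ and new $j$, we therefore get from \eqref{eq:stage} and \eqref{eq:corr}
\[
E_i=h^{p-1}v_{p-2,i}(t_n,h)+\cO(h^p),\qquad E_j=\sum_{i\text{ old}}\kappa_{ji}E_i+\cO(h^p).
\]
Put $v_i=Jv_{p-2,i}$. Interpolating $f(t_n+\tau h)$ at $p$ points causes an error $\cO(h^p)$. By \eqref{eq:lin} and \eqref{eq:kappa}, the polynomial $P$ of part~3 thus satisfies
\[
P(\tau)-f(t_n+\tau h)=h^{p-1}\sum_{i\text{ old}}L_i(\tau)\,v_i(t_n,h)+\cO(h^p).
\]
The lemma follows from \eqref{eq:voc} with $\theta=1$.
\end{proof}

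\subsection{Stability and convergence results}
From here on, $h=\max_nh_n$ again.

\begin{theorem}\label{th:conv}
Let \eqref{eq:ivp} satisfy Assumptions~1--2, and let $1\le r\le p-1$. For sufficiently small $h$, the method $\mathrm M(p,r)$ satisfies
\begin{equation}\label{eq:bound}
\|u_n-u(t_n)\|\le Ch^p,\qquad t_0\le t_n\le T,
\end{equation}
in each of the following cases:
\begin{itemize}
\item[\rm(i)] the grid is arbitrary, and $r\ge2$ or $r=p-1$;
\item[\rm(ii)] the grid is uniform;
\item[\rm(iii)] the grid is arbitrary, and $A$ is self-adjoint on a Hilbert space.
\end{itemize}
In all other cases, \eqref{eq:bound} holds with the additional factor $1+|\log h|$. The method $\mathrm M(p,p-1)$ has local order $p$.
\end{theorem}
\begin{proof}
The last statement is Lemma~\ref{lm:local} with an empty sum. For the global error, we compare the step from $u_n$ with the step from $u(t_n)$. The stages of the latter lie within $\cO(h^2)$ of the solution. As long as $h$ and $\|e_n\|$ are small, an induction over the stages shows that the stages of both steps lie in the strip and differ by at most $C\|e_n\|$. Hence
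\[
e_{n+1}=\ee^{h_nA}e_n+h_nT_n+\tilde e_{n+1},\qquad\|T_n\|\le C\|e_n\|,
\]
and so
\begin{equation}\label{eq:gron}
\|e_n\|\le C\sum_{j=0}^{n-1}h_j\|e_j\|+\|F_n\|,\qquad F_n=\sum_{j=0}^{n-1}\ee^{(t_n-t_{j+1})A}\tilde e_{j+1}.
\end{equation}
It suffices to prove the asserted bounds for $F_n$. The discrete Gronwall lemma then transfers them to $e_n$, and this also shows, by induction on $n$, that $\|e_n\|$ remains small.

Fix $n$, and put $x_j=t_n-t_j$ and $D_j=\ee^{x_jA}-\ee^{x_{j+1}A}$. For $l=1,2$ we have
\begin{equation}\label{eq:sums}
\sum_{j=0}^{n-1}h_j^p\Big(\frac{h_j}{x_j}\Big)^l\le2h^p+h^{p+l-1}\int_h^{T-t_0}x^{-l}\dd x .
\end{equation}
Indeed, $h_j\le x_j$, and the steps with $x_j\le2h$ have total length at most $2h$. For the other steps, $x_{j+1}>h$ and $h_jx_j^{-l}\le\int_{x_{j+1}}^{x_j}x^{-l}\dd x$.

We insert Lemma~\ref{lm:local} into $F_n$ and split each $\rho_i$ as in Lemma~\ref{lm:smooth}. By \eqref{eq:sums} with $l=2$, this gives
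\begin{equation}\label{eq:Fn}
F_n=\sum_{j=0}^{n-1}D_j\,h_j^p\,v(t_j,h_j)+\cO(h^p),\qquad v=\sum_{i\text{ old}}\rho_i'(0)v_i\in\cE .
\end{equation}
In case (i) we have $v=0$. In general, $\|D_j\|\le Ch_j/x_j$, and \eqref{eq:sums} with $l=1$ gives the bound with the logarithm.

In case (ii), all $h_j=h$. The partial sums of the $D_j$ telescope and are uniformly bounded. Summation by parts and \eqref{eq:reg} show that the sum in \eqref{eq:Fn} is $\cO(h^p)$.

In case (iii), we write the sum in \eqref{eq:Fn} as
\[
\int_0^h\sum_{j:\ h_j>\eta}D_j\,\partial_\eta\big(\eta^pv(t_j,\eta)\big)\dd\eta .
\]
The spectrum of $A$ is real and bounded above. On it,
\[
\sum_{j=0}^{n-1}|\ee^{x_j\lambda}-\ee^{x_{j+1}\lambda}|=|\ee^{x_0\lambda}-1|\le C.
\]
By the spectral theorem, the sum of the $D_j$ over any set of indices has norm at most $C$. Summation by parts and \eqref{eq:reg} bound the integrand by $C\eta^{p-1}$, so the integral is $\cO(h^p)$.
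\end{proof}

The lower and upper bounds now match.

\begin{theorem}\label{th:main}
Let $p\ge2$. The minimal number of stages of an explicit exponential Runge--Kutta method \eqref{eq:rk} is
\begin{itemize}
\item[\rm(a)] $(p-1)(p-2)/2+2$ for order $p$ for constant step sizes;
\item[\rm(b)] $(p-1)(p-2)/2+3$ for order $p$ for variable step sizes if $p\ge3$, and $2$ if $p=2$;
\item[\rm(c)] $p(p-1)/2+1$ for local order $p$.
\end{itemize}
The same numbers are minimal among the methods that satisfy \eqref{eq:rowsum}. Every method with fewer stages than in {\rm(a)} suffers the order reduction \eqref{eq:loss} on some linear reaction-diffusion system.
\end{theorem}
\begin{proof}
Take $r=1$ in (a), $r=\min(2,p-1)$ in (b), and $r=p-1$ in (c). By Theorem~\ref{th:nec}, a method with the respective property satisfies $\mathrm C(p,r)$, and Theorem~\ref{th:barrier} gives the lower bound. By \eqref{eq:count} and Theorem~\ref{th:conv}, the method $\mathrm M(p,r)$ attains it. A method with fewer stages than in (a) violates $\mathrm C(p,1)$, so Theorem~\ref{th:nec}(a) gives the last claim.
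\end{proof}

For $p=5$, part (a) excludes seven stages. By part (b), the five-stage method of \cite{HO05} and $\mathtt{expRK5s8}$ do not keep their orders 4 and~5 on arbitrary grids under Assumptions~1--2 alone. Some further assumption, as proposed in \cite[Section~4.3]{LO14}, is thus unavoidable. If only self-adjoint operators on Hilbert spaces are admitted, the extra stage in (b) is not needed. By Theorems~\ref{th:nec}(a) and~\ref{th:conv}(iii), the minimum is then $(p-1)(p-2)/2+2$ for constant and variable step sizes alike.

%% SECTION 7 ------------------------------------------------------------
\section{Examples}\label{sc7}
We conclude with two members of the family that have rational nodes.

\emph{Order 6 with 12 stages.} Take $p=6$, $r=1$ and $\theta_j=j/5$, with weights $(19,75,50,50,75,19)/288$. Part~1 of the step computes $Y_1,\dots,Y_5$ with $1+1+2+3+4=11$ evaluations of $g$. For $1\le i\le4$, let $Z_i=Y_4(i/5)$ and $\varepsilon_i=Y_4(i/5)-Y_5(i/5)$. The twelfth stage is
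\[
Z_5=Y_5(1)-\tfrac{25}{19}\big(3\varepsilon_1+2\varepsilon_2+2\varepsilon_3+3\varepsilon_4\big).
\]
This method has order 6 for constant step sizes.

\emph{Order 5 on arbitrary grids with 9 stages.} Take $p=5$, $r=2$ and $\theta_j=j/4$. The weights are $(7,32,12,32,7)/90$, and the rule is exact up to degree $5=p+r-2$. Part~1 uses seven evaluations of $g$. For $i=1,2$, let $Z_i=Y_3(i/4)$ and $\varepsilon_i=Y_3(i/4)-Y_4(i/4)$. The last two stages are
\[
Z_3=Y_4(\tfrac34)-3\varepsilon_1-\tfrac34\varepsilon_2,\qquad Z_4=Y_4(1)+\tfrac{64}7\varepsilon_1+\tfrac{12}7\varepsilon_2 .
\]

In every $\mathrm M(p,r)$, the stages form $p$ successive groups, and the stages within a group are independent of each other. The methods of \cite{L21,LA24} have the same number of groups, so the saving in stages does not reduce parallelism. Matrix functions enter only through the $p$ functions $Y_1,\dots,Y_{p-1}$ and $S[P]$, each of which solves one linear problem with a polynomial inhomogeneity. We have not optimized the nodes or compared error constants numerically.

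\begin{thebibliography}{00}

\bibitem{BKRSS25}
A.~Biswas, D.I.~Ketcheson, S.~Roberts, B.~Seibold, D.~Shirokoff,
Explicit Runge--Kutta methods that alleviate order reduction,
SIAM J. Numer. Anal., 63 (2025), pp.~1398--1426.

\bibitem{HO05}
M.~Hochbruck, A.~Ostermann,
Explicit exponential Runge--Kutta methods for semilinear parabolic problems,
SIAM J. Numer. Anal., 43 (2005), pp.~1069--1090.

\bibitem{HO10}
M.~Hochbruck, A.~Ostermann,
Exponential integrators,
Acta Numerica, 19 (2010), pp.~209--286.

\bibitem{L21}
V.T.~Luan,
Efficient exponential Runge--Kutta methods of high order: construction and implementation,
BIT Numer. Math., 61 (2021), pp.~535--560.

\bibitem{LA24}
V.T.~Luan, T.~Alhsmy,
Sixth-order exponential Runge--Kutta methods for stiff systems,
Appl. Math. Lett., 153 (2024), 109036; arXiv:2311.08600.

\bibitem{LO13}
V.T.~Luan, A.~Ostermann,
Exponential B-series: the stiff case,
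SIAM J. Numer. Anal., 51 (2013), pp.~3431--3445.

\bibitem{LO14}
V.T.~Luan, A.~Ostermann,
Explicit exponential Runge--Kutta methods of high order for parabolic problems,
J. Comput. Appl. Math., 256 (2014), pp.~168--179; arXiv:1307.0661.

\bibitem{OZ91}
B.~Owren, M.~Zennaro,
Order barriers for continuous explicit Runge--Kutta methods,
Math. Comp., 56 (1991), pp.~645--661.

\bibitem{Pazy83}
A.~Pazy,
Semigroups of Linear Operators and Applications to Partial Differential Equations,
Springer, New York, 1983.

\bibitem{QWZZ24}
C.~Quan, X.~Wang, P.~Zheng, Z.~Zhou,
Maximum bound principle and original energy dissipation of arbitrarily high-order rescaled exponential time differencing Runge--Kutta schemes for Allen--Cahn equations,
arXiv:2404.19188 (2024).

\bibitem{QZZ26}
C.~Quan, P.~Zheng, Z.~Zhou,
A unified framework for original energy dissipation of equilibrium-preserving exponential Runge--Kutta methods for $L^2$ gradient flows,
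arXiv:2610.11532 (2026).

\end{thebibliography}

\end{document}
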